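\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Cohomology of $Aut(F_{2(p-1)})$ from the $p$-singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We give a short proof of Jensen's theorem on the
Farrell cohomology $\hat H^*(Aut(F_{2(p-1)});\Z_{(p)})$. The proof covers
every degree, and it corrects the published formula in two families of
negative degrees. Its ingredients are the contractibility of auter space, an
Euler characteristic count for graphs with $p$-symmetry, and the long exact
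sequence of a pair. It needs no calculation of normalizers, no
contractibility of fixed point sets, and no form of the Degree Theorem.
\end{abstract}

\section*{Preface}

Write $F_n$ for the free group of rank $n$. The groups $Out(F_n)$ and
$Aut(F_n)$ act with finite stabilizers on contractible complexes of graphs,
the spines of outer space \cite{CV} and of auter space \cite{H,HV}. Fix an odd
prime $p$. Glover and Mislin \cite{GM} and Chen \cite{Ch} studied the
$p$-primary cohomology of these groups for $n$ close to $p$, where the
$p$-rank is one. The $p$-rank reaches two at $n=2(p-1)$, and the Farrell
cohomology of $Aut(F_n)$ for this $n$ is the main result of Jensen's thesis
\cite[Chapter 6]{J1} and of the article \cite{J2} drawn from it.

Jensen finds the normalizers of the elementary abelian $p$-subgroups using
Krsti\'c's work \cite{K}, and adapts \cite{KV} to show that fixed point sets in
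auter space are contractible. He extends the Degree Theorem of \cite{HV} to
rule out a differential, computes the cohomology of each normalizer, and
assembles the results with Brown's normalizer spectral sequence. Glover and
Henn \cite{GH} also use normalizers to treat $Out(F_{2(p-1)})$ for $p>3$. For
$p=3$ they list the cells of the $p$-singular locus, an approach they found
too difficult for large primes.

Here we work with the singular locus for all odd $p$ at once, and prove that
for $n=2(p-1)$ the group $\hat H^t(Aut(F_n);\Z_{(p)})$ is isomorphic to
\begin{equation}\tag{$*$}\label{main}
\begin{cases}
\Z/p^2\oplus p(\Z/p) & t=0\\
(p+[\frac{3k}{2}]-1)\Z/p & t=kn\\
(p+[\frac{3k}{2}]+1)\Z/p & t=-kn\\
\Z/p & t=1\\
0 & t=kn+1\\
([\frac{3(k-1)}{2}]+2)\Z/p & t=-kn+1\\
H^{n-1}(\tilde Q_{p-1};\Z/p)\oplus[\frac{3(k-1)}{2}]\Z/p & t=kn-1\\
H^{n-1}(\tilde Q_{p-1};\Z/p) & t\equiv-1,\ t<0\\
H^r(Q_p^\omega;\Z/p)\oplus
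\bigoplus\limits_{i=0}^{p-1}H^r(\tilde Q_i\times Q_{p-1-i};\Z/p)
 & t\equiv r,\ 2\le r\le n-2.
\end{cases}
\end{equation}
In this formula $k\ge1$, congruences are modulo $n$, brackets denote the
integer part, and $m(\Z/p)$ is a sum of $m$ copies of $\Z/p$. The spaces $Q_m$,
$\tilde Q_m$ and $Q_p^\omega$ are Jensen's quotient complexes, whose
definitions are recalled in Sections \ref{s1} and \ref{s3}.

Formula \eqref{main} differs from the one printed in \cite{J1} in two ways. The
thesis has $[\frac{3k}{2}]-1$ in place of $[\frac{3(k-1)}{2}]$, which was
already corrected in \cite{J2}. In addition, the ranks given in \cite{J2} for
$t=-kn$ and $t=-kn+1$ are too small by two, and the thesis omits the same
classes. Section \ref{s7} explains the discrepancy. The statements about
products that were added in \cite{J2} are not considered here.

The idea of the proof is as follows. After one collapse, every cell of the
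singular locus has a stabilizer with the $p$-primary cohomology of the
symmetric group $\Sigma_p$, except for two orbits of vertices. Relative to
these vertices the equivariant cohomology is periodic, and is given by the
ordinary cohomology of the quotient. It remains only to put the two vertices
back, and the periodicity settles the differentials and extension problems
that would otherwise be hard.

Several ingredients are borrowed. The use of the singular locus, with constant
coefficients on cells of type $\Sigma_p$, comes from \cite{GM,GH}. The graphs
$\Phi,\Psi,\Omega$, the types $A,B_i,C$, the description of $\tilde Q_m$ by
graphs with two labels, and the collapse of the spokes of a wheel all appear in
\cite{J1}; we prove what we need about them. Equation \eqref{RH} is the
Riemann--Hurwitz formula for graphs (compare \cite{DS}). Obtaining periodicity
from a Chern class is a classical device, and the nilpotence argument in
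Lemma \ref{delta} is an easy instance of a phenomenon studied in \cite{BC}.

\section{Auter space and equivariant Farrell cohomology}\label{s1}

A \emph{labelled graph} is a finite connected graph with distinguished vertices
$*=x_1,\dots,x_s$, not necessarily distinct, in which all other vertices have
valence at least three. It is \emph{admissible} if it has no separating edge.
Unless we say otherwise, the basepoint $*$ is the only label and isomorphisms
preserve each label. A \emph{forest} is a set of edges containing no cycle, and
a \emph{flag} $U_\bullet$ is a chain of forests
$\emptyset=U_0\subseteq U_1\subseteq\dots\subseteq U_r$.

All our complexes are simplicial sets whose $r$-simplices are isomorphism
classes of flagged graphs $(\Gamma,U_\bullet)$, possibly with extra structure.
The vertices of such a simplex are the graphs $\Gamma/U_j$. The $j$th face
omits $U_j$, and for $j=0$ it also replaces $\Gamma$ by $\Gamma/U_1$. A simplex
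is degenerate if a forest is repeated. The \emph{spine} $X_m$ of auter space is
the complex obtained from admissible graphs with a \emph{marking}
$F_m\cong\pi_1(\Gamma,*)$.

\begin{thm}[\cite{H,HV}]\label{spine}
The complex $X_m$ is contractible and finite dimensional. The group $Aut(F_m)$
acts on it by changing markings, and the stabilizer of a simplex is the finite
group $Aut(\Gamma,U_\bullet)$.
\end{thm}

The quotient $Q_m=X_m/Aut(F_m)$ is the complex of unmarked admissible graphs of
rank $m$. We will use the following form of Quillen's poset lemma \cite{Q}.

\begin{lemma}\label{collapse}
In a complex of flagged graphs, let a forest $I(\Gamma)$ be assigned to each
graph, compatibly with isomorphisms. Suppose that for every simplex
$(\Gamma,U_\bullet)$ and every $j$, writing $I=I(\Gamma)$, we have
$I(\Gamma/U_j)=I\setminus U_j$, and
$$U_0\subseteq\dots\subseteq U_j\subseteq U_j\cup I\subseteq\dots\subseteq
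U_r\cup I$$
is again a simplex. Then the complex deformation retracts to the subcomplex of
graphs with $I(\Gamma)=\emptyset$. For marked graphs the deformation is
equivariant if $I(\Gamma)$ does not depend on the marking.
\end{lemma}

\begin{proof}
The displayed flags triangulate a prism on $(\Gamma,U_\bullet)$. The first
hypothesis makes the prisms agree along faces and puts their far ends in the
subcomplex. When $I=\emptyset$ the homotopy is constant.
\end{proof}

Taking $I(\Gamma)$ to be the set of separating edges shows that it makes no
difference to the equivariant homotopy type of $X_m$ whether such edges are
allowed.

From now on $n=2(p-1)$ and $G=Aut(F_n)$, and $\hat H^*$ has coefficients in
$\Z_{(p)}$. The group $G$ has finite virtual cohomological dimension, so the
following facts from \cite[X.3--X.4]{B} apply. For $G$-subcomplexes
$W\subseteq Y\subseteq X_n$, the equivariant Farrell cohomology
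$\hat H^*_G(Y,W)=\hat H^*(G;C^*(Y,W;\Z_{(p)}))$ has a spectral sequence
\begin{equation}\label{ss}
E_1^{r,s}=\prod_\sigma\hat H^s(G_\sigma)\Rightarrow\hat H^{r+s}_G(Y,W).
\end{equation}
Here $\sigma$ runs over the orbits of nondegenerate $r$-simplices of $Y$ not in
$W$, $G_\sigma$ is the stabilizer, and $d_1$ is the alternating sum of
restrictions. Both \eqref{ss} and the long exact sequence of the pair are
compatible with multiplication by $\hat H^*(G)$. Since $X_n$ is contractible,
$\hat H^*(G)\cong\hat H^*_G(X_n)$. Let $X_s$ be the \emph{$p$-singular locus},
the union of the simplices of $X_n$ for which $p$ divides $|G_\sigma|$. The
other simplices contribute nothing to \eqref{ss}, so
$\hat H^*(G)\cong\hat H^*_G(X_s)$.

\section{Graphs with symmetry of prime order}\label{s2}

Let a group $P$ of prime order $q$ act nontrivially on an admissible graph
$\Gamma$ of rank $m$, with any number of labels. If $q=2$, subdivide the edges
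that $P$ inverts. Suppose that the fixed subgraph $\Gamma^P$ has $c$ components
and first Betti number $b$. Form a graph $\Delta$ from $\Gamma/P$ by shrinking
each component of $\Gamma^P$ to a \emph{special} vertex, and let $f$ be the
rank of $\Delta$.

Since $P$ acts freely off $\Gamma^P$, the nonspecial vertices of $\Delta$ have
valence at least three. In particular $(c,f)\ne(1,0)$, because a tree with an
edge has two leaves. For the same reason
$\chi(\Gamma)-\chi(\Gamma^P)=q(\chi(\Delta)-c)$, which says that
\begin{equation}\label{RH}
m=b+(q-1)(c-1)+qf.
\end{equation}

A \emph{bundle} consists of $q$ edges from a vertex $x$ to a vertex $y$,
permuted cyclically by $P$. It is a rose $R_q$ if $x=y$, and otherwise it is a
graph $\Theta_{q-1}$ of rank $q-1$. A \emph{wheel} is a $q$-gon whose vertices
are joined by spokes to a hub, with $P$ acting by rotation. It has rank $q$.

We also need three graphs of rank $n$. Let $\Phi$ be the complete bipartite
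graph $K_{3,p}$, viewed as $p$ tripods with the same three feet and based at a
foot. The wedge of two copies of $\Theta_{p-1}$ at a vertex is called $\Psi$
when it is based at the middle vertex, and $\Omega$ when it is based at an end
vertex. Thus
$$Aut(\Phi)=\Sigma_p\times\Z/2,\quad Aut(\Omega)=\Sigma_p\times\Sigma_p,\quad
Aut(\Psi)=(\Sigma_p\times\Sigma_p)\rtimes\Z/2.$$

\begin{lemma}\label{types}\leavevmode
\begin{enumerate}
\item[(A)] If $(c,f)=(1,1)$, then $\Gamma$ is obtained from $K=\Gamma^P$ by
attaching a bundle, or by attaching a wheel at its hub.
\item[(B)] If $(c,f)=(2,0)$ and $q$ is odd, then $\Gamma$ consists of two fixed
graphs $K_1\ni *$ and $K_2$, neither with a separating edge, joined by a bundle.
\item[(C)] If $(c,f,b)=(3,0,0)$ and $q=p$, then as a basepointed graph $\Gamma$
is $\Phi$, $\Psi$ or $\Omega$, and $P$ moves every edge.
\end{enumerate}
\end{lemma}

\begin{proof}
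Writing $|v|$ for valence in $\Delta$, we have
$$\sum_{v\text{ special}}(|v|-1)+\sum_{v\text{ not special}}(|v|-2)=2f-2+c,$$
where the terms of the first sum are nonnegative and those of the second are
positive. In (B) the total is $0$, so $\Delta$ is a single edge. In (A) and (C)
the total is $1$. Hence in (A) the graph $\Delta$ is a loop, or a loop on a
stem, and in (C) it is a path of two edges, or a tripod.

An edge with special endpoints lifts to a bundle, and a tripod lifts to $q$
tripods with the same feet. A stem lifts to $q$ spokes. The loop at its end
lifts to a $q$-gon, since a lift to $q$ loops would make the spokes separating.
Finally, if $\Delta$ is a tree, an edge that separates a component of
$\Gamma^P$ also separates $\Gamma/P$, and hence $\Gamma$. So in (B) and (C) the
fixed components have no separating edges, and in (C) they are therefore points.
\end{proof}

For $q=p$ and $m=n$, equation \eqref{RH} leaves only the possibilities
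$$(c,f,b)=(1,1,p-2),\quad(2,0,p-1),\quad(3,0,0).$$
We say accordingly that $P$ has \emph{type} $A$, $B_i$ or $C$, where
$i\in\{0,\dots,p-1\}$ is the rank of $K_1$.

The $P$-invariant forests can be read off. In cases (A) and (B) they are the
forests of $\Gamma^P$, together with all or none of the spokes if there is a
wheel. In case (C) the graphs $\Psi$ and $\Omega$ have no nonempty invariant
forest, while $\Phi$ has three, the stars of its feet. Collapsing the star of
$*$ gives $\Psi$. The other two stars are exchanged by an automorphism
commuting with $P$, and collapsing either gives $\Omega$. In particular,
collapsing an invariant forest preserves the type.

\begin{lemma}\label{two}
If $p^2$ divides the order of the stabilizer of a nondegenerate simplex of
$X_n$, then that simplex is a vertex with graph $\Omega$ or $\Psi$.
\end{lemma}

\begin{proof}
Choose subgroups $P<D\le Aut(\Gamma,U_\bullet)$ of orders $p$ and $p^2$. If $P$
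has type $C$, then $\Gamma$ is $\Omega$ or $\Psi$, as $p^2\nmid|Aut(\Phi)|$.
Otherwise the edges moved by $P$ form a bundle or wheel $M$. The group $D$ is
abelian, so it preserves $M$. Since $p^2\nmid|Aut(M)|$, some $P'<D$ of order
$p$ fixes $M$ pointwise. Then $P'$ is not of type $C$, so it moves a bundle or
wheel $M'$ that has no edge in common with $M$.

Now $H_1(M)\oplus H_1(M')\subseteq H_1(\Gamma)$, and $\Gamma$ has rank
$2(p-1)$. Thus $M$ and $M'$ are both copies of $\Theta_{p-1}$. Any further edge
would be separating, so $\Gamma=M\cup M'$, and by rank the two copies meet in
one vertex. Again $\Gamma$ is $\Omega$ or $\Psi$. In these graphs $D$ rotates
both bundles, so it preserves no nonempty forest.
\end{proof}

\section{The quotient complexes}\label{s3}

We recall the remaining spaces in \eqref{main} from \cite[Chapter 4]{J1}. Here
$N$ denotes the normalizer in the relevant automorphism group.

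\begin{defn}
Let $\alpha\in Aut(F_{m+2})$ be the element of order three that rotates the
bundle $\Theta_2$ in $R_m\vee\Theta_2$, based at the vertex of the rose. Put
$\tilde Q_m=X_{m+2}^{\langle\alpha\rangle}/N\langle\alpha\rangle$. The spaces
$Q_0$ and $\tilde Q_0$ are points.

Let $\omega\in Aut(F_p)$ exchange two basis elements. An edge of a graph in
$X_p^{\langle\omega\rangle}$ is \emph{inessential} if it lies in every maximal
invariant forest. Let $X_p^\omega$ be the subcomplex of graphs with no
inessential edge, and put $Q_p^\omega=X_p^\omega/N\langle\omega\rangle$.
\end{defn}

\begin{lemma}\label{models}
The space $\tilde Q_m$ is the complex of admissible graphs of rank $m$ with two
labels $*,x$. The space $Q_p^\omega$ is the complex of admissible graphs of
rank $p-2$ with three labels $*,x,y$, where isomorphisms may exchange $x$ and
$y$.
\end{lemma}

\begin{proof}
For a finite subgroup $P_0\le Aut(F_l)$, the simplices of $X_l^{P_0}/N(P_0)$
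are the isomorphism classes of triples $(\Gamma,U_\bullet,P)$ in which
$P\le Aut(\Gamma,U_\bullet)$ corresponds to $P_0$ under some marking. This
condition holds for $\Gamma$ if and only if it holds after an invariant forest
is collapsed. By uniqueness of reduced edge paths, the subgroup of
$\pi_1(\Gamma,*)$ fixed by $P$ is $\pi_1(\Gamma^P,*)$. So the rank of the
component of $*$ in $\Gamma^P$ depends only on $P_0$.

For $\alpha$ this rank is $m$. Then $b\ge m$ and $m+2=b+2(c-1)+3f$, which force
$(c,f,b)=(2,0,m)$. We are in case (B), with $K_1$ of rank $m$ and $K_2$ a
point. Conversely, every such graph collapses to $R_m\vee\Theta_2$. Recording
$K_1$ and the end $x$ of the bundle gives the first statement.

For $\omega$ the rank is $p-2$, so $b\ge p-2$ and $p=b+(c-1)+2f$. Suppose
$f=0$. A mod $2$ cycle of $\Gamma$ then maps to zero in the tree $\Delta$, so
it contains both or neither of any two exchanged edges, and is invariant. But
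$\omega$ acts nontrivially on $H_1(F_p;\Z/2)$. Hence $(c,f,b)=(1,1,p-2)$ and we
are in case (A). Conversely, every such graph collapses to $R_p$ with two petals
exchanged. The inessential edges are the spokes and the separating edges of
$K$. When there are none, we record $K$ and the ends $\{x,y\}$ of the bundle.
\end{proof}

\begin{lemma}\label{low}
Each of $Q_m$, $\tilde Q_m$ and $Q_p^\omega$ is connected and has
$H^1(-;\Z/p)=0$. For $m\ge1$ their dimensions are at most $2m-2$, $2m-1$ and
$2p-4$, respectively.
\end{lemma}

\begin{proof}
Collapsing a maximal tree joins any graph to the rose, so the complexes are
connected. A $1$-cocycle $\varphi$ satisfies
$$\varphi(\Gamma,U')=\varphi(\Gamma,U)+\varphi(\Gamma/U,U'\setminus U)
\qquad\text{for forests }U\subseteq U'.$$
Let $T$ and $T'$ be maximal trees that differ in one edge, and put
$U=T\cap T'$. Then $\Gamma/U$ has two vertices, and $T\setminus U$ and
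$T'\setminus U$ are edges joining them. An automorphism fixing both vertices
exchanges these edges, so $\varphi(\Gamma,T)=\varphi(\Gamma,T')$. Any two
maximal trees are related by a sequence of such exchanges. Hence
$\psi(\Gamma)=\varphi(\Gamma,T)$ is independent of $T$, and
$\varphi(\Gamma,U)=\psi(\Gamma)-\psi(\Gamma/U)$ is a coboundary.

An admissible graph of rank $m\ge1$ has no leaves, and $\sum(|v|-2)=2m-2$. If
it has $s$ labels, it therefore has at most $2m-2+s$ vertices, and its forests
have at most $2m-3+s$ edges. This gives the dimensions.
\end{proof}

Consequently each product $\tilde Q_i\times Q_{p-1-i}$ is connected and has
$H^1(-;\Z/p)=0$. These products and $Q_p^\omega$ have dimension at most $n-2$,
except for $\tilde Q_{p-1}\times Q_0$, which has dimension at most $n-1$.

\section{The $p$-singular locus and its quotient}\label{s4}

We first remove the wheels. Suppose that $\Gamma$ is a graph $K$ of rank $p-2$
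with a wheel attached, as in case (A) with $q=p$. The wheel is the only block
of $\Gamma$ of rank $p$, and its hub is its nearest vertex to $*$. So the set
$I(\Gamma)$ of spokes depends only on $\Gamma$, and the rotation group of the
wheel is normal in $Aut(\Gamma)$. By Lemma \ref{two} and Sylow's theorem it is
the only subgroup of order $p$. Put $I(\Gamma)=\emptyset$ for all other graphs
in $X_s$. The list of invariant forests in Section \ref{s2} shows that Lemma
\ref{collapse} applies. Thus $X_s$ deformation retracts equivariantly to the
subcomplex $Y$ of graphs without such a wheel, and
\begin{equation}\label{Y}
\hat H^*(G)\cong\hat H^*_G(Y).
\end{equation}

Let $W\subset Y$ be the set of vertices with graph $\Omega$ or $\Psi$, and let
$S=Y/G$.

\begin{prop}\label{quot}
The complex $S$ has $p$ components. One deformation retracts to $Q_p^\omega$,
and $p-2$ others are the products $\tilde Q_i\times Q_{p-1-i}$ for
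$1\le i\le p-2$. The last is
$$Z=\tilde Q_{p-1}\cup Q_{p-1}\cup J,$$
where $J$ is the arc $\Omega\leftarrow\Phi\rightarrow\Psi$. These three pieces
are disjoint, except that $\Omega$ lies in all three and $\Psi$ lies in
$\tilde Q_{p-1}$ and $J$.
\end{prop}

\begin{proof}
Let $S'$ be the complex of triples $(\Gamma,U_\bullet,P)$, where
$(\Gamma,U_\bullet)$ is a simplex of $S$ and $P\le Aut(\Gamma,U_\bullet)$ has
order $p$. It is a disjoint union according to the type of $P$, and we describe
each part using Lemmas \ref{types} and \ref{models}.

In type $B_i$, let the bundle run from $x\in K_1$ to $y\in K_2$. A triple is
the same as a pair of flagged admissible graphs $(K_1,*,x)$ and $(K_2,y)$, of
ranks $i$ and $p-1-i$. This part is $\tilde Q_i\times Q_{p-1-i}$.

In type $A$, a triple is a flagged graph $(K,*,\{x,y\})$ of rank $p-2$ that has
no separating edge once a bundle is attached at $x$ and $y$. Lemma
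\ref{collapse}, applied to the separating edges of $K$, retracts this part to
$Q_p^\omega$.

In type $C$, each of $\Phi$, $\Psi$, $\Omega$ has just one conjugacy class of
subgroups of order $p$ moving every edge. By the list of invariant forests,
this part is $J$.

Forgetting $P$ maps $S'$ onto $S$. By Lemma \ref{two} and Sylow's theorem, each
nondegenerate simplex other than the vertices $\Omega$ and $\Psi$ has exactly
one preimage. In $Aut(\Omega)$ there are three conjugacy classes of subgroups
of order $p$. They rotate the bundle at $*$, the other bundle, or both, and so
have types $B_0$, $B_{p-1}$ and $C$. In $Aut(\Psi)$ there are two, of types
$B_{p-1}$ and $C$. Making these identifications produces $Z$.
\end{proof}

\section{The cohomology of the stabilizers}\label{s5}

If $P$ has order $p$, then $\hat H^*(P)=\F_p[z^{\pm1}]$ with $z$ of degree two.
The class $u_P=z^{p-1}$ has degree $n$ and is independent of the choice of $z$.
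If $P$ is a Sylow subgroup of a finite group $H$, then restriction identifies
$\hat H^*(H)$ with the invariants of $N_H(P)$ in $\hat H^*(P)$, by the stable
element theorem \cite[XII.10]{CE}.

\begin{lemma}\label{generic}
Let $\sigma$ be a simplex of $Y$ not in $W$. Then
$\hat H^*(G_\sigma)=\F_p[u_\sigma^{\pm1}]$, where $u_\sigma$ restricts to $u_P$
on every subgroup $P$ of order $p$. There is a class $\zeta\in\hat H^n(G)$ that
restricts to a nonzero multiple of $u_\sigma$ for every such $\sigma$.
\end{lemma}

\begin{proof}
A Sylow subgroup $P$ of $G_\sigma$ has order $p$. It lies in a copy of
$\Sigma_p\le G_\sigma$, which permutes the edges of the bundle or the tripods
of $\Phi$. So the normalizer induces every automorphism of $P$, and the
invariants are $\F_p[u_P^{\pm1}]$. All choices of $P$ are conjugate, so
$u_\sigma$ does not depend on the choice.

Let $\zeta$ be the image of the Chern class $c_{p-1}$ of the representation
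$H_1(F_n;\mathbb C)$ of $G$. This representation is rational, and by Lemma
\ref{types} it is nontrivial on $P$. So all nontrivial characters of $P$ occur
with the same multiplicity $e$, and $e\in\{1,2\}$ by dimension. The total Chern
class restricts to $\prod_{j=1}^{p-1}(1+jz)^e=(1-z^{p-1})^e$. Thus $\zeta$
restricts to $-eu_P\ne0$.
\end{proof}

For the two exceptional vertices, put
$$V^t=\hat H^t_G(W)=\hat H^t(Aut(\Omega))\oplus\hat H^t(Aut(\Psi)).$$
Let $u_1,u_2\in\hat H^n(\Sigma_p\times\Sigma_p)$ be the pullbacks, along the
two projections, of the class of $\Sigma_p$ that restricts to $u_P$.

\begin{lemma}\label{V}
With $k\ge1$,
$$V^t\cong\begin{cases}
2(\Z/p^2) & t=0\\
([\frac{3k}{2}]+2)\Z/p & |t|=kn\\
[\frac{3(k-1)}{2}]\Z/p & |t|=kn-1\\
0 & \text{otherwise.}
\end{cases}$$
The group $V^{kn}$ consists of the pairs $(g,h)$ of forms of degree $k$ in
$\F_p[u_1,u_2]$ with $h$ symmetric.
\end{lemma}

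\begin{proof}
For a finite group $H$ we have $\hat H^0(H)=\Z_{(p)}/|H|$, and $\hat H^{-t}(H)$
is dual to $\hat H^t(H)$ \cite[VI.7]{B}. So assume $t>0$. By the K\"unneth
formula $p$ annihilates $\hat H^t(\Sigma_p\times\Sigma_p)$. This group is
therefore the image of the Bockstein $\beta$ in degree $t$ of
$$H^*(\Sigma_p\times\Sigma_p;\F_p)=\F_p[u_1,u_2]\otimes\Lambda(v_1,v_2),
\qquad\beta v_i=u_i.$$
In degree $kn$ the image consists of the forms of degree $k$. In degree $kn-1$
it consists of the forms of degree $k-2$ multiplied by
$w=\beta(v_1v_2)=u_1v_2-u_2v_1$. In other degrees it is zero.

For $Aut(\Psi)$ we take the invariants under the exchange of factors, which
sends $w$ to $-w$. These are the symmetric forms, and $w$ times the
antisymmetric forms. The two ranks are thus $(k+1)+([\frac k2]+1)$ and
$(k-1)+[\frac{k-1}{2}]$.
\end{proof}

\section{Cohomology of $Aut(F_{2(p-1)})$}\label{s6}

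Put $L^t=\hat H^t_G(Y,W)$. By \eqref{Y}, the long exact sequence of the pair is
\begin{equation}\label{les}
\cdots\to V^{t-1}\xrightarrow{\delta}L^t\to\hat H^t(G)\to
V^t\xrightarrow{\delta}L^{t+1}\to\cdots.
\end{equation}
It is a direct sum of sequences, one for each component of $S$, and $V^*$
belongs entirely to the component $Z$.

\begin{lemma}\label{L}
Multiplication by $\zeta$ is an isomorphism $L^t\to L^{t+n}$. If
$t\equiv r\pmod n$ and $0\le r<n$, then
$L^t\cong H^r(S,\{\Omega,\Psi\};\Z/p)$, and this group is
$$\begin{cases}
(p-1)\Z/p & r=0\\
2(\Z/p) & r=1\\
H^r(Q_p^\omega;\Z/p)\oplus\bigoplus_{i=0}^{p-1}
H^r(\tilde Q_i\times Q_{p-1-i};\Z/p) & 2\le r\le n-2\\
H^{n-1}(\tilde Q_{p-1};\Z/p) & r=n-1.
\end{cases}$$
For $r=0$ the component $Z$ contributes nothing.
\end{lemma}

\begin{proof}
Apply \eqref{ss} to $(Y,W)$. By Lemma \ref{generic}, $\zeta$ acts invertibly on
$E_1$, and hence on $L^*$. The same lemma shows that the generators $u_\sigma$
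correspond under restriction and conjugation. So row $s$ of $E_1$ is the cochain
complex $C^*(S,\{\Omega,\Psi\};\Z/p)$ if $n$ divides $s$, and is zero
otherwise. Since $H^r(S,\{\Omega,\Psi\};\Z/p)=0$ for $r\ge n$, by Proposition
\ref{quot} and Lemma \ref{low}, there are no higher differentials, and each
total degree contains at most one nonzero term of $E_2$.

The table follows from the same two results, because the relative cohomology
of $Z$ is the sum of the cohomologies of the pairs
$(\tilde Q_{p-1},\{\Omega,\Psi\})$, $(Q_{p-1},\Omega)$ and
$(J,\{\Omega,\Psi\})$.
\end{proof}

Coordinates on $H^1(S,\{\Omega,\Psi\};\Z/p)\cong2(\Z/p)$ are given by
evaluation on two paths from $\Omega$ to $\Psi$. One is $J$. The other is any
path in $\tilde Q_{p-1}$, and we use
$$J':\qquad\Omega\rightarrow R_{p-1}\vee\Theta_{p-1}\leftarrow\Psi,$$
where each arrow collapses one edge of a bundle at the basepoint. Number the
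bundles of $\Omega$ and $\Psi$ so that this bundle is the first.

\begin{lemma}\label{delta}
The map $\delta:V^t\to L^{t+1}$ is onto if $t=kn>0$. For $t=0$ it has kernel
$\Z/p^2\oplus\Z/p$ and cokernel $\Z/p$. In all other degrees it is zero.
\end{lemma}

\begin{proof}
Let $t=kn\ge0$. Regard $(g,h)\in V^t$ as an element of $E_1^{0,t}$ for $Y$,
supported on $\Omega$ and $\Psi$. Then $\delta(g,h)$ is represented by the
cochain $d_1(g,h)$. A Sylow subgroup $P$ of an edge stabilizer on $J$ rotates
both bundles, so $(u_1,u_2)$ restricts to $(u_P,u_P)$. On $J'$ it rotates only
the second bundle, so $(u_1,u_2)$ restricts to $(0,u_P)$. Hence, up to sign,
$$\delta(g,h)=\bigl(g(1,1)-h(1,1),\ g(0,1)-h(0,1)\bigr).$$
If $k>0$, then $(u_1^k,0)$ and $(u_2^k,0)$ map to $(1,0)$ and $(1,1)$, so
$\delta$ is onto. If $k=0$, then $g,h\in\Z/p^2$ and the formula reads
$(g-h,g-h)$ modulo $p$. This has the stated kernel and cokernel.

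If $t=kn-1>0$, then $\delta=0$ because $Z$ contributes nothing to $L^{kn}$.

Finally let $t<0$. We claim that a power of $\zeta$ annihilates each
$a\in V^t$. If $t=-kn+1$, then $\zeta^ka\in V^1=0$. If $t=-kn$, then $pa=0$, so
$\zeta^ka$ is a multiple of $p$ in $V^0=2(\Z/p^2)$, and
$\zeta^{k+1}a\in pV^n=0$. Since $\zeta$ commutes with $\delta$ and is injective
on $L^*$, it follows that $\delta a=0$. In the remaining degrees $V^t=0$.
\end{proof}

\begin{thm}\label{thm}
For every odd prime $p$ and every integer $t$, the group
$\hat H^t(Aut(F_{2(p-1)});\Z_{(p)})$ is given by \eqref{main}.
\end{thm}

\begin{proof}
We insert Lemmas \ref{V}, \ref{L} and \ref{delta} into \eqref{les}.

Suppose $n$ divides $t$. The component $Z$ contributes $\ker(\delta|V^t)$ to
$\hat H^t(G)$, and the other components contribute the direct summand
$(p-1)\Z/p$. The kernel is $\Z/p^2\oplus\Z/p$ for $t=0$, it is
$[\frac{3k}{2}]\Z/p$ for $t=kn>0$, and it is $([\frac{3k}{2}]+2)\Z/p$ for
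$t=-kn<0$. This proves the first three lines of \eqref{main}. In particular
$p$ annihilates $\hat H^n(G)$, so $p\zeta=0$.

Suppose $t\equiv1\pmod n$ and $t>0$. Then $V^t=0$, and $\hat H^t(G)$ is the
cokernel of $\delta:V^{t-1}\to L^t$. This proves the next two lines.

For every other $t$ there is an exact sequence
$$0\to L^t\to\hat H^t(G)\to V^t\to0,$$
and the last four lines of \eqref{main} state that it splits. We may assume
$V^t\ne0$, so that $|t|=kn-1$ with $k\ge2$. Then $t+n$ is not a positive
integer congruent to $1$, so $L^{t+n}$ also injects into $\hat H^{t+n}(G)$. For
$a\in\hat H^t(G)$, the class $pa$ lies in $L^t$ and satisfies
$\zeta\cdot pa=0$. As $\zeta$ is injective on $L^t$, we get $pa=0$. The
sequence therefore consists of $\F_p$-vector spaces, and it splits.
\end{proof}

\section{Notes about the earlier formulas}\label{s7}

\begin{remark}
The calculation in \cite[Chapter 6]{J1} handles the rows $kn$ and $-kn$
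together. The groups $V^{kn}$ and $V^{-kn}$ are isomorphic, but their
restriction maps differ. This can be seen without the class $\zeta$. For $P$
and $P'$ of order $p$ and $j\ge1$, restriction from $P\times P'$ to $P$ in
degree $-j-1$ is the transfer $H_j(P\times P';\Z)\to H_j(P;\Z)$. Its composite
with the split injection back into $H_j(P\times P';\Z)$ is multiplication by
$p$, which is zero. So the restriction is zero.

Thus the map $\delta$, which has rank two on $V^{kn}$, vanishes on $V^{-kn}$.
This accounts for the two additional summands in each of the degrees $-kn$ and
$-kn+1$. For example,
$$\hat H^{-4}(Aut(F_4);\Z_{(3)})\cong5(\Z/3),\qquad
\hat H^{-3}(Aut(F_4);\Z_{(3)})\cong2(\Z/3),$$
where \cite{J1,J2} give $3(\Z/3)$ and $0$.
\end{remark}

\begin{remark}
The preface of \cite{J1} restates the answer with groups in place of the
quotient complexes. Passing to that form takes one more known result, which was
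not used above. The complex of marked admissible graphs of rank $m$ with $s$
labels is contractible, and $F_m^{s-1}\rtimes Aut(F_m)$ acts on it by changing
markings, with stabilizers $Aut(\Gamma,U_\bullet)$ \cite{H,CHKV}.

Let $m\le p-1$. By \eqref{RH} and Lemma \ref{types}(B), the only stabilizers of
order divisible by $p$ are the groups $\Sigma_p$ at vertices with graph
$\Theta_{p-1}$. Now $H^r(\Sigma_p;\Z/p)=0$ for $0<r<n-1$. So for $r\le n-2$ the
equivariant spectral sequence in ordinary cohomology allows us to replace
$\tilde Q_i\times Q_{p-1-i}$ and $Q_p^\omega$ in \eqref{main} by
$$(F_i\rtimes Aut(F_i))\times Aut(F_{p-1-i})\quad\text{and}\quad
(F_{p-2}\times F_{p-2})\rtimes(\Z/2\times Aut(F_{p-2})),$$
where $\Z/2$ exchanges the labels $x$ and $y$. In degree $n-1$, each of the two
vertices of $\tilde Q_{p-1}$ with graph $\Theta_{p-1}$ contributes
$H^{n-1}(\Sigma_p;\Z/p)=\Z/p$. These classes survive because
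$\dim\tilde Q_{p-1}<n$. Hence
$$H^{n-1}(F_{p-1}\rtimes Aut(F_{p-1});\Z/p)\cong
H^{n-1}(\tilde Q_{p-1};\Z/p)\oplus2(\Z/p),$$
and the last two summands must be removed when this group is substituted into
\eqref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Products in negative
cohomology}, J. Pure Appl. Algebra 82 (1992), 107--129.

\bibitem{B} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological Algebra}, Princeton
University Press, 1956.

\bibitem{Ch} Y. Q. Chen, \emph{Farrell cohomology of automorphism groups of
free groups of finite rank}, Ph.D. thesis, Ohio State University, 1998.

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann,
\emph{Assembling homology classes in automorphism groups of free groups},
Comment. Math. Helv. 91 (2016), 751--806.

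\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{DS} J. L. Dyer and G. P. Scott, \emph{Periodic automorphisms of free
groups}, Comm. Algebra 3 (1975), 195--201.

\bibitem{GH} H. Glover and H.-W. Henn, \emph{On the mod-$p$ cohomology of
$Out(F_{2(p-1)})$}, arXiv:0811.0236.

\bibitem{GM} H. Glover and G. Mislin, \emph{On the $p$-primary cohomology of
$Out(F_n)$ in the $p$-rank one case}, J. Pure Appl. Algebra 153 (2000), 45--63.

\bibitem{H} A. Hatcher, \emph{Homological stability for automorphism groups of
free groups}, Comment. Math. Helv. 70 (1995), 39--62.

\bibitem{HV} A. Hatcher and K. Vogtmann, \emph{Cerf theory for graphs},
J. London Math. Soc. (2) 58 (1998), 633--655.

\bibitem{J1} C. A. Jensen, \emph{Cohomology of $Aut(F_n)$}, Ph.D. thesis,
Cornell University, 1998; arXiv:math/0112192.

\bibitem{J2} C. A. Jensen, \emph{Cohomology of $Aut(F_n)$ in the $p$-rank two
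case}, J. Pure Appl. Algebra 158 (2001), 41--81. Formulas are quoted from
arXiv:math/0112191.

\bibitem{K} S. Krsti\'c, \emph{Actions of finite groups on graphs and related
automorphisms of free groups}, J. Algebra 124 (1989), 119--138.

\bibitem{KV} S. Krsti\'c and K. Vogtmann, \emph{Equivariant outer space and
automorphisms of free-by-finite groups}, Comment. Math. Helv. 68 (1993),
216--262.

\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial
$p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\end{thebibliography}

\end{document}
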